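# A short proof of the steady Navier–Stokes–Fourier limit of the Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esposito, Guo, Kim and Marra constructed nonnegative steady solutions of the hard-sphere Boltzmann equation in a bounded three-dimensional domain, with an external force and a non-isothermal diffusely reflecting wall. They proved that these solutions converge to the steady Navier–Stokes–Fourier system. We give a short proof of their theorem. Its main tool is a Korn–Poincaré inequality showing that the solution is an $H^1_x$ function up to an error of order $\varepsilon$ in $L^2$. The proof uses no elliptic regularity, stochastic cycles, velocity averaging lemma or time-dependent problem. It requires only a $C^1$ boundary and gives strong convergence.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be bounded, open and connected, with $C^1$ boundary and outer normal $n$. Put $D=\Omega\times\mathbb R^3$, $\gamma=\partial\Omega\times\mathbb R^3$ and $\gamma_\pm=\gamma\cap\{\pm n\cdot v>0\}$. The force $\Phi$ is Lipschitz on $\overline\Omega$, and we extend it to a bounded Lipschitz field on $\mathbb R^3$. The wall temperature is $1+\varepsilon\vartheta$, where $\vartheta$ is the boundary value of a Lipschitz function $\Theta$ on $\overline\Omega$.

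With $T=v\cdot\nabla_x+\varepsilon^2\Phi\cdot\nabla_v$, the problem is
$$
TF=\varepsilon^{-1}Q(F,F)\ \text{ in }D,\qquad
F=M_{1+\varepsilon\vartheta}\int_{n\cdot v_*>0}F(x,v_*)\,n\cdot v_*\,dv_*\ \text{ on }\gamma_-. \tag{1}
$$
Here $M_t(v)=(2\pi t^2)^{-1}e^{-|v|^2/2t}$, so that $\int_{n\cdot v<0}M_t|n\cdot v|\,dv=1$. The collision operator is $Q(F,G)=Q_+(F,G)-F\,\nu[G]$, where
$$
Q_+(F,G)=\iint|(v-v_*)\cdot\omega|\,F(v')G(v_*')\,d\omega\,dv_*,\qquad
\nu[G]=\iint|(v-v_*)\cdot\omega|\,G(v_*)\,d\omega\,dv_*,
$$
with $\omega\in\mathbb S^2$ and $v-v'=v_*'-v_*=((v-v_*)\cdot\omega)\omega$.

**Notation.** Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\nu=\nu[\mu]$. Fix $0<\beta<1/4$ and put $w=e^{\beta|v|^2}$.

We write $(\cdot,\cdot)$ and $|\cdot|_2$ for the inner product and norm of $L^2(\mathbb R^3_v)$, and $|f|_\nu=|\nu^{1/2}f|_2$. The symbol $\|\cdot\|_p$ denotes the $L^p$ norm in all variables, and $\|f\|_\nu=\|\nu^{1/2}f\|_2$. The norms $\|\cdot\|_\gamma$ and $\|\cdot\|_{\gamma_\pm}$ are $L^2$ norms for the measure $|n\cdot v|\,dS\,dv$. A bar over a function denotes its mean over $\Omega$, and $\langle f\rangle=|\Omega|^{-1}\int_Df\sqrt\mu$.

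Let $P$ be the orthogonal projection of $L^2_v$ onto $\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$, and $f^\perp=f-Pf$. On all of $\gamma$ put
$$
P_\gamma f=z_f\sqrt\mu,\qquad z_f(x)=\sqrt{2\pi}\int_{n\cdot v>0}f\sqrt\mu\;n\cdot v\,dv .
$$
As in [EGKM18], we write
$$
F=\mu+\varepsilon\sqrt\mu\,(f_w+f),\qquad f_w=\Big(\overline\Theta+\Theta\,\tfrac{|v|^2-5}{2}\Big)\sqrt\mu , \tag{2}
$$
and use the norm
$$
[\![f]\!]=\|f\|_2+\|Pf\|_6+\varepsilon^{-1}\|f^\perp\|_\nu+\varepsilon^{-1/2}\|f-P_\gamma f\|_{\gamma_+}+\varepsilon^{1/2}\|wf\|_\infty .
$$
A *solution* is a distributional solution with $wf\in L^\infty(D)$. Such solutions have traces, as recalled in Section 2.

**Theorem.** *There are $\delta_0,\eta,C>0$, depending only on $\Omega$ and $\beta$, with the following property. Let $0<\delta\le\delta_0$, $\alpha\in\mathbb R$ and*
$$\|\Theta\|_{H^1(\Omega)}+\|\Phi\|_{L^2(\Omega)}+|\alpha|\le\delta .$$

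**(a)** *For all sufficiently small $\varepsilon$, problem (1) has exactly one solution of the form (2) with $\langle f\rangle=\alpha$ and $[\![f]\!]\le\eta$. It satisfies $[\![f]\!]\le C\delta$.*

**(b)** *This solution satisfies $F\ge0$.*

**(c)** *With the viscosity $\mathfrak v$ and conductivity $\kappa$ defined in (8), the system*
$$
u\cdot\nabla u+\nabla\pi=\mathfrak v\Delta u+\Phi,\qquad \nabla\cdot u=0,\qquad u\cdot\nabla(\theta+\Theta)=\kappa\Delta(\theta+\Theta) \tag{3}
$$
*has exactly one weak solution $(u,\theta)\in H^1_0(\Omega)^4$, with $\pi\in L^2(\Omega)/\mathbb R$. As $\varepsilon\to0$,*
$$
f\longrightarrow f^0=\Big(\alpha+\overline\theta+u\cdot v+\theta\,\tfrac{|v|^2-5}{2}\Big)\sqrt\mu\qquad\text{strongly in }L^2(D).
$$

### Relation to the original statement

This contains the main theorem of [EGKM18], Theorem 1.1 there, which assumes a $C^3$ boundary and a $C^1$ force and asserts weak convergence. Three conventions need comment.

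*The extension $\Theta$.* The hypothesis in [EGKM18] is that $\vartheta$ is Lipschitz and $\|\vartheta\|_{H^{1/2}}+\|\Phi\|_{L^2}$ is small. The proof there uses an extension with $\|\Theta\|_{H^1}\le C\|\vartheta\|_{H^{1/2}}$. A Lipschitz extension with this property exists: take an $H^1$ extension $\Theta_1$ with this bound and any Lipschitz extension $\Theta_0$, and add to $\Theta_0$ a $C_c^\infty$ approximation of $\Theta_1-\Theta_0\in H_0^1$. The Lipschitz norms of $\Theta$ and $\Phi$ need not be small.

*The mass.* The normalization in [EGKM18] is $\alpha=0$. The limit is printed there without the constant $\overline\theta$, which that normalization forces. The printed formula is the case $\alpha=-\overline\theta$. Both cases are covered, since $\theta$ does not depend on $\alpha$ and $\|\theta\|_{H^1}\le C\|\Theta\|_{H^1}$ (Section 8).

*Uniqueness.* As in [EGKM18], uniqueness is among small solutions of given mass. If $\Omega$ is disconnected, one prescribes the mass and applies the theorem on each component.

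The separate results of [EGKM18] on convergence rates for smoother data and on time-dependent solutions are neither used nor reproved here.

### Previous work and what is new

The proof in [EGKM18] builds on Guo's $L^2$–$L^\infty$ method [G] and on the construction at fixed Knudsen number in [EGKM13]. Later work treats exterior domains [EGM], boundary layers in convex domains [WO], in-flow data [OW], and Maxwell boundary conditions [GJZ, Me]. The bounded-domain works still control $Pf$ through auxiliary elliptic problems. To my knowledge, none of them gives a simpler proof of the theorem above.

The new contribution is the proof, which replaces each of the long steps of [EGKM18].

| Step | In [EGKM18] | Here |
|---|---|---|
| Bound on $Pf$ | Test functions from Dirichlet and Neumann problems, in $L^2$ and $L^6$ | One $L^2$ inequality, by extension by zero (Lemma 1) |
| $L^\infty$ bound | Twice-iterated expansion along stochastic cycles | One free flight, integrated in $v$ (Lemma 2) |
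| Linear solvability | Several approximations, an extension lemma, velocity averaging, Schaefer's theorem | The a priori estimate and the method of continuity (Proposition 3) |
| $F\ge0$ | Global existence and stability for the time-dependent problem | A maximum principle (Section 7) |
| Compactness and boundary values of the limit | Weak compactness and kinetic traces | Lemma 1 and Rellich's theorem |

Several ingredients are borrowed.

- The ansatz and the norm come from [EGKM18]. The use of moments that annihilate $P_\gamma f$ comes from [EGKM13].
- The change of variables from velocity to position comes from [G].
- Fourier analysis of moment equations, after a cutoff near the wall, appears in [EGM]. The separate treatment of the pressure appears in [OW].
- Inequalities of Lions–Nečas type are used for kinetic Poincaré inequalities in [AAMN].
- Continuation in the coefficient of $K$ is used in [DHWZ].
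- Arkeryd and Nouri [AN] prove positivity without dynamics by solving a modified equation; see also [EGM]. Our argument applies directly to (1).
- The moment computation in Section 8 is that of [BGL].

Throughout, constants in $\lesssim$ depend only on $\Omega$ and $\beta$. We always take $\varepsilon$ small, and how small may also depend on $\Phi,\Theta,\delta$. The symbol $o(1)$ refers to $\varepsilon\to0$ with these data fixed.

## 2. Classical facts

### Collisions

Put $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$, define $\Gamma_+$ in the same way from $Q_+$, and let $\Gamma_s$ be the symmetrization of $\Gamma$. Set
$$
Lf=-2\Gamma_s(\sqrt\mu,f)=\nu f-Kf,\qquad K_+f=\Gamma_+(\sqrt\mu,f)+\Gamma_+(f,\sqrt\mu).
$$
We use the following textbook facts ([CIP, Ch. 7], [Gl, Ch. 3]). There is $\nu_0>0$ with $\nu_0(1+|v|)\le\nu\lesssim1+|v|$. The operator $L$ is symmetric, $LP=0$, $P\Gamma_s=0$, and
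$$
(Lf,f)\gtrsim|f^\perp|_\nu^2,\qquad |\nu^{-1/2}Lf|_2\lesssim|f^\perp|_\nu . \tag{4}
$$
The operators $K$ and $K_+$ have integral kernels bounded in absolute value by
$$
C(a+a^{-1})e^{-(a^2+b^2)/8},\qquad a=|v-v_*|,\quad b=(|v|^2-|v_*|^2)/a .
$$

These kernels are therefore bounded in $L^1\cap L^2(dv_*)$, uniformly in $v$. They remain so after multiplication by $w(v)/w(v_*)=e^{\beta ab}\le e^{\beta(a^2+b^2)/2}$. Thus $\|wKf\|_\infty\le C_0\|wf\|_\infty$. Treating $\{\nu\ge8C_0\}$ and its bounded complement separately gives
$$
\|\nu^{-1}wKf\|_\infty\le\tfrac18\|wf\|_\infty+C\|Kf\|_\infty,\qquad\text{and likewise for }K_+. \tag{5}
$$

Both $\Gamma$ and $\Gamma_+$ satisfy
$$
|\nu^{-1/2}\Gamma(f,g)|_2\lesssim|f|_\nu|g|_\nu,\qquad \|\nu^{-1}w\Gamma(f,g)\|_\infty\lesssim\|wf\|_\infty\|wg\|_\infty . \tag{6}
$$
Indeed, Cauchy–Schwarz gives $\Gamma_+(f,g)^2\le\nu\,Q_+(f^2,g^2)$, and $\int Q_+(f^2,g^2)\,dv=\int f^2\nu[g^2]\,dv\lesssim|f|_\nu^2|g|_\nu^2$. The second bound follows from $w(v)\le w(v')w(v_*')$. The loss term is handled in the same way.

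Differentiating $Q(\mu e^{t\phi},\mu e^{t\phi})=0$ twice at $t=0$, for $\phi\in\operatorname{span}\{1,v,|v|^2\}$, gives
$$
\Gamma(g,g)=\tfrac12L(g^2/\sqrt\mu)\qquad\text{if }g=Pg. \tag{7}
$$
Finally, let $A_{ij}=(v_iv_j-\frac13|v|^2\delta_{ij})\sqrt\mu$ and $B_i=\frac12v_i(|v|^2-5)\sqrt\mu$. Then $PA=PB=0$. By rotation invariance there are $\mathfrak v,\kappa>0$ such that
$$
(A_{ij},L^{-1}A_{kl})=\mathfrak v\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad (B_i,L^{-1}B_j)=\tfrac52\kappa\,\delta_{ij}. \tag{8}
$$

### Free transport

We work in the Banach spaces
$$
\mathcal X=\{f:\ wf,\ \nu^{-1}wTf\in L^\infty(D)\},\qquad
\mathcal Y=\{(q,r):\ \nu^{-1}wq\in L^\infty(D),\ wr\in L^\infty(\gamma_-)\}.
$$
By (6), every solution has $f\in\mathcal X$.

Let $Z_s=(X_s,V_s)$ be the backward characteristic from $(x,v)$, so that $\dot X=-V$ and $\dot V=-\varepsilon^2\Phi(X)$. Put $t_b=\inf\{s>0:X_s\notin\Omega\}$. We use two standard facts about transport by a divergence-free Lipschitz field [B, BP, ABL].

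First, each $f\in\mathcal X$ is absolutely continuous along almost every characteristic. Its limits along characteristics define a trace on $\gamma$, so $\|wf\|_{L^\infty(\gamma)}\le\|wf\|_\infty$. Green's formula holds:
$$
\int_D(g\,Tf+f\,Tg)=\int_\gamma fg\;n\cdot v\,dS\,dv\qquad(f,g\in\mathcal X). \tag{9}
$$

Second, let $\sigma$ be measurable, with $\sigma/\nu$ bounded above and below by positive constants, and let $(q,r)\in\mathcal Y$. Duhamel's formula
$$
f(x,v)=e^{-\int_0^{t_b}\sigma(Z_t)dt}\,r(Z_{t_b})+\int_0^{t_b}e^{-\int_0^s\sigma(Z_t)dt}\,q(Z_s)\,ds \tag{10}
$$
defines a solution of $Tf+\sigma f=q$, $f|_{\gamma_-}=r$. The first term is zero if $t_b=\infty$. Every solution in $\mathcal X$ satisfies (10) almost everywhere in $D$ and on $\gamma_+$.

Suppose now that $\frac{3\nu}{4\varepsilon}\le\sigma\le\frac{2\nu}\varepsilon$. Then $wf$ satisfies (10) with $(\sigma,q,r)$ replaced by $(\tilde\sigma,wq,wr)$, where $\tilde\sigma=\sigma-2\beta\varepsilon^2\Phi\cdot v\ge\frac{\nu}{2\varepsilon}$. Since $\int_0^{t_b}\tilde\sigma e^{-\int_0^s\tilde\sigma}\,ds\le1$, we obtain a **maximum principle**: for constants $a,b\ge0$,
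$$
\varepsilon wq\ge-a\nu\ \text{ and }\ wr\ge-b\quad\Longrightarrow\quad wf\ge-(2a+b). \tag{11}
$$
Applied to $\pm f$, this also shows that the function (10) belongs to $\mathcal X$.

### Three inequalities

We use the trace inequality and Nečas's inequality [T, Ch. I, §1]. For $\varphi\in H^1(\Omega)$, $p\in L^2(\Omega)$ and $\varepsilon\le1$, they give
$$
\varepsilon^{1/2}\|\varphi\|_{L^2(\partial\Omega)}\lesssim\|\varphi\|_2+\varepsilon\|\nabla\varphi\|_2,\qquad
\|p-\overline p\|_2\lesssim\|\nabla p\|_{H^{-1}(\Omega)}. \tag{12}
$$
The first follows by applying the $W^{1,1}$ trace bound to $\varphi^2$.

If $0\le m\le m_1+m_2$ with $m_1,m_2\ge0$, then $m\le m_1+\min(m_2,\|m\|_\infty)$. Hence
$$
\|m\|_6\le\|m_1\|_6+\big(\varepsilon^{-1}\|m_2\|_2\big)^{1/3}\big(\varepsilon^{1/2}\|m\|_\infty\big)^{2/3}. \tag{13}
$$
Write $\|f\|_{6,\nu}$ for the $L^6(\Omega)$ norm of $|f|_\nu$. Taking $m_1=|Pf|_\nu$ and $m_2=|f^\perp|_\nu$ in (13) gives the second inequality in
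$$
\|f\|_2+\|Pf\|_6\lesssim\|f\|_{6,\nu}\lesssim[\![f]\!]. \tag{14}
$$
The first holds because $\Omega$ is bounded and $P$ has finite rank.

## 3. A kinetic Korn–Poincaré inequality

The following lemma assumes no equation and no boundary condition. For $f\in\mathcal X$ put
$$
E(f)=\varepsilon^{-1}\|f^\perp\|_\nu+\varepsilon^{-1/2}\|f-P_\gamma f\|_\gamma+|\langle f\rangle|+\|\nu^{-1/2}Tf\|_2+\varepsilon^{-1}\|PTf\|_2 .
$$

**Lemma 1.** *Let $f\in\mathcal X$ and write $Pf=(p+u\cdot v+\theta\frac{|v|^2-5}2)\sqrt\mu$. Extend $U=(u,\theta)$ by zero to $\mathbb R^3$. Then $U=U_1+U_2$, with*
$$
\|U_1\|_{H^1(\mathbb R^3)}+|\overline p|+\varepsilon^{-1}\|U_2\|_{L^2(\mathbb R^3)}+\varepsilon^{-1}\|p-\overline p\|_{L^2(\Omega)}\lesssim E(f). \tag{15}
$$
*Consequently,*
$$
\|f\|_{6,\nu}\lesssim E(f)+E(f)^{1/3}\big(\varepsilon^{1/2}\|wf\|_\infty\big)^{2/3}. \tag{16}
$$

*Proof.* Put $E'=E(f)+\varepsilon\|\Phi\|_\infty\|f\|_2$. Let $\psi(v)$ be a polynomial times $\sqrt\mu$, and let $\varphi\in C_c^\infty(\mathbb R^3)$. Green's formula with $g=\varphi\psi$ reads
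$$
\begin{aligned}
\int_\Omega\nabla\varphi\cdot(v\psi,Pf)={}&\int_\gamma\varphi\psi f\,n\cdot v-\int_\Omega\nabla\varphi\cdot(v\psi,f^\perp)\\
&-\int_\Omega\varphi\big[(\psi,Tf)+\varepsilon^2\Phi\cdot(\nabla_v\psi,f)\big].
\end{aligned}\tag{17}
$$

*Velocity and temperature.* Take $\psi=B_i$ or $\psi=(v_iv_j-\delta_{ij})\sqrt\mu$. Gaussian integration gives, respectively,
$$
(v_k\psi,Pf)=\tfrac52\theta\,\delta_{ik},\qquad (v_k\psi,Pf)=\delta_{ik}u_j+\delta_{jk}u_i .
$$
In both cases $(v\psi,\sqrt\mu)=0$, so we may replace $f$ by $f-P_\gamma f$ in the boundary integral. That integral is then $\lesssim E'\varepsilon^{1/2}\|\varphi\|_{L^2(\partial\Omega)}$. By (12), the whole right side of (17) is bounded in absolute value by
$$CE'\big(\|\varphi\|_2+\varepsilon\|\nabla\varphi\|_2\big).$$

Since $\varphi$ need not vanish on $\partial\Omega$, this bounds $\nabla\theta$ and $\nabla u+\nabla u^{\mathsf T}$ as distributions on all of $\mathbb R^3$. We have $|\xi\otimes\hat u+\hat u\otimes\xi|^2\ge2|\xi|^2|\hat u|^2$, so Plancherel's theorem and duality give
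$$
\int_{\mathbb R^3}\frac{|\xi|^2}{1+\varepsilon^2|\xi|^2}\,|\hat U(\xi)|^2\,d\xi\lesssim E'^2 .
$$
Define $\hat U_1=\mathbf 1_{|\xi|\le1/\varepsilon}\hat U$ and $U_2=U-U_1$. Then $\|\nabla U_1\|_2+\varepsilon^{-1}\|U_2\|_2\lesssim E'$. As $U$ vanishes outside $\Omega$, Sobolev's inequality also gives
$$\|U_1\|_2\le\|U\|_2\lesssim\|U_1\|_6+\|U_2\|_2\lesssim E'.$$

*Pressure.* Take $\psi=v_i\sqrt\mu$ and $\varphi\in C_c^\infty(\Omega)$. Now $(v_k\psi,Pf)=p\,\delta_{ik}$ and $(\psi,Tf)=(\psi,PTf)$, and there is no boundary term. So (17) gives $\|\nabla p\|_{H^{-1}}\lesssim\varepsilon E'$, and (12) gives $\|p-\overline p\|_2\lesssim\varepsilon E'$. Also
$$\overline p=\langle f\rangle+\overline\theta, \tag{18}$$
so $|\overline p|\lesssim E'$.

We have proved (15) with $E'$ on the right. In particular $\|f\|_2\lesssim E'$, which implies $E'\le2E(f)$ for small $\varepsilon$. This proves (15). For (16), apply (13) to $m=|f|_\nu$, with
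$$m_1=C(|U_1|+|\overline p|),\qquad m_2=C(|U_2|+|p-\overline p|)+|f^\perp|_\nu.\qquad\square$$

## 4. The pointwise bound

For small $\varepsilon$, a particle is unlikely to travel from wall to wall without a collision. It is therefore enough to follow one free flight.

**Lemma 2.** *Let $\tau\in[0,1]$ and $(q,r)\in\mathcal Y$. Suppose that $f\in\mathcal X$ satisfies*
$$Tf+\varepsilon^{-1}(\nu-\tau K)f=q\ \text{ in }D,\qquad f=\tau P_\gamma f+r\ \text{ on }\gamma_-.$$
*Then*
$$\|wf\|_\infty\lesssim\varepsilon^{-1/2}\|f\|_{6,\nu}+\varepsilon\|\nu^{-1}wq\|_\infty+\|wr\|_\infty .$$

*Proof.* Let $H=\|wf\|_\infty$, and let $R$ be the right side of the claimed bound plus $e^{-\nu_0/\varepsilon}H$. Let $m(x)=|f(x,\cdot)|_2$, extended by zero, and choose a Borel representative with $m\lesssim H$ everywhere. Since $|Kf|\lesssim m$, formula (10) with $\sigma=\nu/\varepsilon$ gives, almost everywhere in $D$ and on $\gamma_+$,
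$$
|f|\lesssim e^{-\nu_0t_b/\varepsilon}\|z_f\|_\infty+I+R,\qquad I(x,v)=\int_0^1\varepsilon^{-1}e^{-\nu_0s/\varepsilon}\,m(X_s)\,ds. \tag{19}
$$
The times $s>1$ have been included in $R$.

*Step 1: the integral $I$.* Fix $x\in\overline\Omega$ and put $y(s)=X_s(x,v)-X_s(x,\tilde v)$. Then $y(0)=0$, $\dot y(0)=\tilde v-v$ and $|\ddot y|\le\ell|y|$, where $\ell=\varepsilon^2\operatorname{Lip}\Phi\le\frac12$. For $s\le1$, Taylor's formula gives first $\sup_{[0,s]}|y|\le2s|v-\tilde v|$, and then $|y(s)|\ge\frac s2|v-\tilde v|$.

So $v\mapsto X_s(x,v)$ is injective with a $(2/s)$-Lipschitz inverse. Hence $\int m(X_s)^6\,dv\le8s^{-3}\|m\|_6^6$. By Minkowski's inequality,
$$
\|I(x,\cdot)\|_{L^6_v}\lesssim\|m\|_6\int_0^1\varepsilon^{-1}e^{-\nu_0s/\varepsilon}s^{-1/2}\,ds\lesssim\varepsilon^{-1/2}\|m\|_6\lesssim R. \tag{20}
$$

*Step 2: the wall.* Write $\Omega=\{\zeta<0\}$, with $\zeta\in C^1(\mathbb R^3)$ and $\nabla\zeta\ne0$ on $\partial\Omega$. Fix $a\in(0,1)$ and consider $(x,v)\in\gamma_+$ with $n\cdot v\ge a$ and $|v|\le1/a$. At $s=0$,
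$$\tfrac d{ds}\zeta(X_s)=-V_s\cdot\nabla\zeta(X_s)\le-a\min_{\partial\Omega}|\nabla\zeta|.$$
We may assume $\varepsilon^2\|\Phi\|_\infty\le1$. By uniform continuity, the derivative then stays negative up to a time $s_a>0$ depending only on $a$ and $\Omega$. Thus $t_b\ge s_a$.

The remaining outgoing velocities have measure $O(a)$ for $\sqrt\mu\,n\cdot v\,dv$. Integrating (19) against this measure and using (20), we get
$$\|z_f\|_\infty\lesssim\big(a+e^{-\nu_0s_a/\varepsilon}\big)\|z_f\|_\infty+R .$$
Choosing first $a$ and then $\varepsilon$ small gives $\|z_f\|_\infty\lesssim R$.

*Step 3: conclusion.* Now (19) reads $|f|\lesssim I+R$. The kernel of $K$ is bounded in $L^1\cap L^{6/5}(dv_*)$, so (20) and Hölder's inequality give $\|Kf\|_\infty\lesssim R$. By (5),
$$\|\nu^{-1}wKf\|_\infty\le\tfrac18H+CR.$$
On $\gamma_-$ we have $|wf|\lesssim R$, because $w\sqrt\mu$ is bounded. The maximum principle (11), applied to $\pm f$, gives $H\le\frac14H+CR$. Absorbing the term $e^{-\nu_0/\varepsilon}H$ of $R$ finishes the proof. $\square$

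## 5. The linear problem

To avoid compatibility conditions, we add the term $\varepsilon\langle f\rangle\sqrt\mu$ to the linearized equation. Conservation of mass will remove it in Section 6.

For $(q,r)\in\mathcal Y$, put $j_r(x)=\int_{n\cdot v<0}r\sqrt\mu\,|n\cdot v|\,dv$ and
$$
\begin{aligned}
N(q,r)={}&\|\nu^{-1/2}q\|_2+\varepsilon^{-1}\|Pq\|_2+\varepsilon^{3/2}\|\nu^{-1}wq\|_\infty\\
&+\varepsilon^{-1/2}\|r\|_{\gamma_-}+\varepsilon^{1/2}\|wr\|_\infty+\varepsilon^{-3/2}\|j_r\|_\infty .
\end{aligned}
$$
For fixed $\varepsilon$, this is an equivalent norm on $\mathcal Y$.

**Proposition 3.** *For each $(q,r)\in\mathcal Y$, there is exactly one $f\in\mathcal X$ with*
$$
Tf+\varepsilon^{-1}Lf+\varepsilon\langle f\rangle\sqrt\mu=q\ \text{ in }D,\qquad f=P_\gamma f+r\ \text{ on }\gamma_-. \tag{21}
$$
*The solution map $\mathcal Y\to\mathcal X$ is bounded, and $[\![f]\!]+E(f)\lesssim N(q,r)$.*

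*Proof.* For $\tau\in[0,1]$, define the bounded operator $\mathcal L_\tau:\mathcal X\to\mathcal Y$ by
$$
\mathcal L_\tau f=\Big(Tf+\varepsilon^{-1}\big[(1-\tau)\nu+\tau L\big]f+\tau\varepsilon\langle f\rangle\sqrt\mu,\ \ (f-\tau P_\gamma f)|_{\gamma_-}\Big).
$$
Suppose $\mathcal L_\tau f=(q,r)$. Write $N=N(q,r)$, $E=E(f)$ and $\Lambda=1+\varepsilon^{-1}\sqrt{1-\tau}$. We claim that
$$[\![f]\!]+E\lesssim\Lambda^2N. \tag{22}$$

Green's formula with $g=f$ gives
$$
\tfrac12\big(\|f\|_{\gamma_+}^2-\|f\|_{\gamma_-}^2\big)+\frac{1-\tau}\varepsilon\|f\|_\nu^2+\frac\tau\varepsilon\int_\Omega(Lf,f)+\tau\varepsilon|\Omega|\langle f\rangle^2=\int_Dqf .
$$
The right side is at most $\|Pq\|_2\|f\|_2+\|\nu^{-1/2}q\|_2\|f^\perp\|_\nu\le\varepsilon N[\![f]\!]$.

On $\gamma_+$, the operator $P_\gamma$ is an orthogonal projection. Moreover $\|P_\gamma f\|_{\gamma_+}=\|P_\gamma f\|_{\gamma_-}$. Therefore
$$
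\begin{aligned}
\|f\|_{\gamma_+}^2-\|f\|_{\gamma_-}^2
&=\|f-P_\gamma f\|_{\gamma_+}^2+(1-\tau^2)\|P_\gamma f\|_{\gamma_-}^2-\|r\|_{\gamma_-}^2-2\tau\int_{\partial\Omega}z_f\,j_r\,dS\\
&\ge\tfrac12\|f-P_\gamma f\|_\gamma^2-C\varepsilon\big(N^2+N[\![f]\!]\big).
\end{aligned}
$$
Here we used $f-P_\gamma f=r-(1-\tau)P_\gamma f$ on $\gamma_-$, together with $(1-\tau)^2\le1-\tau^2$ and $|z_f|\lesssim\varepsilon^{-1/2}[\![f]\!]$.

Divide the energy identity by $\varepsilon$. Using (4) and $\|f^\perp\|_\nu+|\langle f\rangle|\lesssim\|f\|_\nu$, we obtain
$$
J:=\frac{\sqrt{1-\tau}}{\varepsilon}\|f\|_\nu+\frac1\varepsilon\|f^\perp\|_\nu+\frac1{\sqrt\varepsilon}\|f-P_\gamma f\|_\gamma+|\langle f\rangle|\lesssim N+\big(N[\![f]\!]\big)^{1/2}.
$$
The equation, (4) and $PL=0$ give
$$\|\nu^{-1/2}Tf\|_2\lesssim N+J,\qquad \varepsilon^{-1}\|PTf\|_2\lesssim N+\Lambda J.$$
Hence
$$E\lesssim\Lambda N+\Lambda\big(N[\![f]\!]\big)^{1/2}. \tag{23}$$

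Next apply Lemma 2 with source $q-\tau\varepsilon\langle f\rangle\sqrt\mu$. Together with (14) and (16), it gives
$$
[\![f]\!]\lesssim N+E+\|f\|_{6,\nu}\lesssim N+E+E^{1/3}[\![f]\!]^{2/3}.
$$
All these quantities are finite, so Young's inequality gives $[\![f]\!]\lesssim N+E$. Inserting (23) and using Young's inequality again proves (22).

For fixed $\varepsilon$, (22) and the equation give $\|f\|_{\mathcal X}\le C_\varepsilon\|\mathcal L_\tau f\|_{\mathcal Y}$, uniformly in $\tau$. We have $\mathcal L_\tau=(1-\tau)\mathcal L_0+\tau\mathcal L_1$. Under such a uniform bound, the method of continuity [GT, Theorem 5.2] says that $\mathcal L_1$ is onto if $\mathcal L_0$ is. The operator $\mathcal L_0$ is onto by (10) and (11). Finally, $\Lambda=1$ when $\tau=1$, so (22) gives the stated estimate and uniqueness. $\square$

## 6. Existence and uniqueness: proof of (a)

**Reformulation.** Define $\chi_\varepsilon$ and $\chi_0$ on $\gamma$ by
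$$
M_{1+\varepsilon\vartheta}=\sqrt{2\pi}\,\big(\mu+\varepsilon\sqrt\mu\,\chi_\varepsilon\big),\qquad \chi_0=\vartheta\,\tfrac{|v|^2-4}2\sqrt\mu .
$$
Since $\beta<1/4$, the first two $t$-derivatives of $M_t$ are $O(\sqrt\mu/w)$ for $t$ near $1$. Also, the flux of $M_t$ does not depend on $t$. Thus
$$
w|\chi_\varepsilon|\lesssim|\vartheta|,\qquad w|\chi_\varepsilon-\chi_0|\lesssim\varepsilon\vartheta^2,\qquad j_{\chi_\varepsilon}=j_{\chi_0}=0. \tag{24}
$$
As $\chi_0$ is even in $v$, we also have $P_\gamma\chi_0=0$. On the wall $f_w=\chi_0+(\overline\Theta-\vartheta/2)\sqrt\mu$, so $f_w-P_\gamma f_w=\chi_0$.

Put $g=f_w+f$. Problem (1) is equivalent to
$$
\begin{aligned}
Tg+\varepsilon^{-1}Lg&=\Gamma(g,g)+\tfrac12\varepsilon^2(\Phi\cdot v)g+\varepsilon\,\Phi\cdot v\sqrt\mu&&\text{in }D,\\
g&=P_\gamma g+\chi_\varepsilon+\varepsilon z_g\chi_\varepsilon&&\text{on }\gamma_-.
\end{aligned}\tag{25}
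$$
For $f\in\mathcal X$, let $Sf$ be the solution of (21) with data
$$
\begin{aligned}
q(f)&=\Gamma(g,g)+\tfrac12\varepsilon^2(\Phi\cdot v)g+q_0,& q_0&=\varepsilon(\Phi\cdot v+\alpha)\sqrt\mu-Tf_w,\\
r(f)&=\varepsilon z_g\chi_\varepsilon+r_0,& r_0&=\chi_\varepsilon-\chi_0 .
\end{aligned}
$$
Every solution with $\langle f\rangle=\alpha$ is a fixed point of $S$.

Conversely, if $Sf=f$, then $F$ satisfies the boundary condition in (1), and
$$TF-\varepsilon^{-1}Q(F,F)=\varepsilon^2(\alpha-\langle f\rangle)\mu .$$
The left side has integral zero over $D$, by (9), because collisions and diffuse reflection conserve mass. Hence $\langle f\rangle=\alpha$ and $F$ solves (1).

**Contraction.** We have $v\cdot\nabla_xf_w=B\cdot\nabla\Theta$ and $PB=0$. With (24), this gives
$$N(q_0,r_0)\lesssim\|\Phi\|_{L^2(\Omega)}+|\alpha|+\|\nabla\Theta\|_2+o(1)\lesssim\delta .$$
Put $\|g\|_*=\|g\|_{6,\nu}+\varepsilon^{1/2}\|wg\|_\infty$. Then $\|f\|_*\lesssim[\![f]\!]$ by (14), and $\|f_w\|_*\lesssim\|\Theta\|_6+o(1)\lesssim\delta$.

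By (6), $P\Gamma_s=0$ and Hölder's inequality in $x$,
$$N\big(\Gamma_s(g,\tilde g),0\big)\lesssim\|g\|_*\|\tilde g\|_* .$$
By (24) and the trace bound $\|\vartheta\|_{L^2(\partial\Omega)}\lesssim\delta$,
$$
N\big(\tfrac12\varepsilon^2(\Phi\cdot v)g,\ \varepsilon z_g\chi_\varepsilon\big)\lesssim\big(\varepsilon\|\Phi\|_\infty+\|\vartheta\|_{L^2(\partial\Omega)}+\varepsilon\|\vartheta\|_\infty\big)\|g\|_*\lesssim\delta\|g\|_* .
$$
Since $\Gamma(g,g)-\Gamma(\tilde g,\tilde g)=\Gamma_s(g+\tilde g,g-\tilde g)$, Proposition 3 gives a constant $C_1\ge1$ such that
$$
[\![S0]\!]\le C_1\delta,\qquad [\![Sf-S\tilde f]\!]\le C_1\big(\delta+[\![f]\!]+[\![\tilde f]\!]\big)[\![f-\tilde f]\!].
$$
Take $\eta=1/(6C_1)$ and $\delta_0\le\eta/(2C_1)$. Then $S$ maps $\{f\in\mathcal X:[\![f]\!]\le\eta\}$ into itself and contracts $[\![\cdot]\!]$ by the factor $\frac12$.

The iterates $S^k0$ are Cauchy for $[\![\cdot]\!]$. Their data are then Cauchy in $\mathcal Y$, so the iterates converge in $\mathcal X$. The limit $f$ is the unique fixed point in the ball, and $[\![f]\!]\le2C_1\delta$. This proves (a). The same bounds give $N(q(f),r(f))\lesssim\delta$, so Proposition 3 also yields
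$$E(f)\lesssim\delta. \tag{26}$$

## 7. Positivity: proof of (b)

The negative part of $F$ can only be supported at large velocities, where the loss term dominates the gain term.

Let $G=F/\sqrt\mu=\sqrt\mu+\varepsilon g\in\mathcal X$. Write $G_\pm=\max(\pm G,0)$ and $H=\|wG_-\|_\infty<\infty$. By (a), $\|\varepsilon wg\|_\infty\lesssim\varepsilon^{1/2}$. Hence
$$
TG+\sigma G=\varepsilon^{-1}\Gamma_+(G,G),\qquad \sigma=\varepsilon^{-1}\nu[F]-\tfrac12\varepsilon^2\Phi\cdot v=(1+o(1))\,\frac\nu\varepsilon
$$
uniformly on $D$. On $\gamma_-$ we have $G\ge0$, because the outgoing flux $(1+\varepsilon z_g)/\sqrt{2\pi}$ is positive.

The function $G_-$ vanishes wherever $w\sqrt\mu\ge\|\varepsilon wg\|_\infty$. It therefore vanishes for $|v|\le\rho_\varepsilon$, where $\rho_\varepsilon\to\infty$. The $L^2$ bound on the kernel of $K_+$ gives
$$\|K_+G_-\|_\infty\lesssim H\,\big|w^{-1}\mathbf 1_{|v|>\rho_\varepsilon}\big|_2=o(1)H .$$

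The bilinear operator $\Gamma_+$ is nonnegative on nonnegative functions, and $G_+\le\sqrt\mu+\varepsilon|g|$. Using (6) and then (5), we get, for small $\varepsilon$,
$$
\begin{aligned}
w\Gamma_+(G,G)&\ge-w\Gamma_+(G_+,G_-)-w\Gamma_+(G_-,G_+)\\
&\ge-wK_+G_--C\varepsilon^{1/2}H\nu\ \ge\ -\tfrac14H\nu .
\end{aligned}
$$
The maximum principle (11) gives $wG\ge-H/2$. Thus $H\le H/2$, so $H=0$ and $F\ge0$. $\square$

## 8. The limit: proof of (c)

We now display the dependence on $\varepsilon$, writing $f^\varepsilon$, $g^\varepsilon=f_w+f^\varepsilon$, and $(p^\varepsilon,u^\varepsilon,\theta^\varepsilon)$ for the coefficients of $Pf^\varepsilon$.

**Compactness and boundary values.** By (26) and Lemma 1, the zero extension of $(u^\varepsilon,\theta^\varepsilon)$ lies within $O(\varepsilon)$ in $L^2$ of a bounded subset of $H^1(\mathbb R^3)$. By Rellich's theorem, every sequence $\varepsilon\to0$ has a subsequence along which it converges in $L^2$ to some $(u,\theta)\in H^1(\mathbb R^3)^4$. The limit vanishes outside $\Omega$, so $(u,\theta)\in H_0^1(\Omega)^4$.

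By (15) and (18), $p^\varepsilon\to\alpha+\overline\theta$ in $L^2$. Hence $\|f^\varepsilon-f^0\|_\nu\to0$, with $f^0$ as in the theorem. Put $g^0=f_w+f^0$. The functions $|g^\varepsilon-g^0|_\nu$ are bounded in $L^6(\Omega)$, so they tend to zero in $L^4(\Omega)$. By (6),
$$\nu^{-1/2}\Gamma(g^\varepsilon,g^\varepsilon)\to\nu^{-1/2}\Gamma(g^0,g^0)\quad\text{in }L^2(D).$$
Along a further subsequence, $h^\varepsilon=\varepsilon^{-1}(f^\varepsilon)^\perp$ converges weakly in $L^2(\nu\,dx\,dv)$ to some $h$ with $Ph=0$.

**The fluxes.** Put $\tilde\theta=\theta+\Theta$. Passing to the limit in (25) in the sense of distributions gives
$$
Lh=\Gamma(g^0,g^0)-v\cdot\nabla_xg^0,\qquad
v\cdot\nabla_xg^0=A:\nabla u+B\cdot\nabla\tilde\theta+\tfrac13|v|^2\sqrt\mu\;\nabla\cdot u .
$$
Taking the inner product with $\sqrt\mu$ shows that $\nabla\cdot u=0$. By (7),
$$h=\tfrac12\big((g^0)^2/\sqrt\mu\big)^\perp-L^{-1}\big(A:\nabla u+B\cdot\nabla\tilde\theta\big).$$
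Gaussian integration and (8) now give
$$
(A,h)=u\otimes u-\tfrac13|u|^2\,\mathrm{Id}-\mathfrak v(\nabla u+\nabla u^{\mathsf T}),\qquad
(B,h)=\tfrac52\big(u\tilde\theta-\kappa\nabla\tilde\theta\big). \tag{27}
$$

**The conservation laws.** Integrate (1) in $v$ against $v$ and against $\frac12(|v|^2-5)$, and divide by $\varepsilon^2$. In distributions on $\Omega$,
$$
\nabla\cdot(A,h^\varepsilon)+\varepsilon^{-1}\nabla p^\varepsilon=\Phi\,\big(1+\varepsilon(g^\varepsilon,\sqrt\mu)\big),\qquad
\nabla\cdot(B,h^\varepsilon)=\varepsilon\,\Phi\cdot u^\varepsilon .
$$
Test the first identity with divergence-free fields in $C_c^\infty(\Omega)^3$, and the second with functions in $C_c^\infty(\Omega)$. Letting $\varepsilon\to0$ and inserting (27) gives the weak form of (3). De Rham's theorem [T, Ch. I, §1] supplies the pressure $\pi\in L^2(\Omega)/\mathbb R$.

**Uniqueness of the limit.** Let $(u,\theta)\in H_0^1(\Omega)^4$ be any weak solution of (3). Testing with $u$ and $\theta$ gives
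$$\|\nabla u\|_2\lesssim\|\Phi\|_{L^2(\Omega)}\le\delta,\qquad \|\nabla\theta\|_2\lesssim(1+\delta)\|\nabla\Theta\|_2 .$$
For two weak solutions, testing the difference of the momentum equations with $u_1-u_2$ gives
$$
\mathfrak v\|\nabla(u_1-u_2)\|_2^2\le\|\nabla u_1\|_2\,\|u_1-u_2\|_4^2\lesssim\delta\,\|\nabla(u_1-u_2)\|_2^2 .
$$
So $u_1=u_2$ if $\delta_0$ is small. Testing the difference of the temperature equations with $\theta_1-\theta_2$ then gives $\theta_1=\theta_2$.

The limit therefore does not depend on the subsequence, and the whole family $f^\varepsilon$ converges to $f^0$. This completes the proof of the theorem. $\square$
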